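\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\pa{\partial}
\def\cV{\mathcal{V}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\g{\mathfrak{g}}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Terminating conversion of second-class constraints\\[2mm]
and cubic solutions of the zero-curvature conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The extended symplectic potential of the conversion method is in general known
only as a formal series in the conversion variables and in $\hbar$. We show that
this series can be made to terminate. After finitely many free canonical pairs
are adjoined to an arbitrary closed symplectic manifold, the quantum
zero-curvature conditions and their boundary condition have a global solution
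that is cubic in the conversion variables and does not depend on $\hbar$. Its
coefficients are complex in general, and can be chosen real up to dimension six.
If the number of conversion variables is left free, a real cubic solution exists
on every closed phase superspace, even for a degenerate symplectic metric.
Degree three is optimal whenever the symplectic form has a nonzero period over a
two-sphere.
\end{abstract}

\noindent{\sl Keywords:} conversion method, zero-curvature condition, Fedosov
connection, Dyson--Maleev realization

\section{Introduction and summary}

The quantization of a curved phase space, posed in general form by
Berezin~\cite{Ber}, can be treated as a problem on constrained systems in the
Batalin--Fradkin--Vilkovisky formalism. One supplements the phase variables
$Z^A$ with momenta $P_A$ and imposes the second-class constraints $P_A-V_A$,
where $V_A$ is the symplectic potential. These constraints are then made to
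commute by letting the potential depend on auxiliary canonical variables
$\Phi$~\cite{BF,BT,FL}. The extended potential $\cV_A(Z,\Phi)$ must satisfy a
zero-curvature condition and reduce to $V_A$ at $\Phi=0$. The quantum version of
this condition is the equation for Fedosov's Abelian connection~\cite{Fed,GL}.
The general existence theorems~\cite{BT,Fed} give $\cV_A$ recursively, as an
infinite formal series in $\Phi$ and $\hbar$.

Batalin and Lavrov~\cite{BL} replaced the zero-curvature condition by a linear
equation that contains an arbitrary function $F$, and solved it by ordered
exponentials and path integrals. Their solution is formal and is confined to a
star-shaped chart. It also leaves open which $F$ produces the required boundary
value. For a local formal trivialization, see also~\cite{CLW}.

Finite solutions are known in special situations. Termination of the conversion
series was studied in~\cite{BN} and obtained in~\cite{MS} for a constant matrix
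of constraint brackets. Hermitian symmetric spaces were treated in~\cite{FL2},
and Tamarkin found a Fedosov connection with only three terms on symmetric
K\"ahler manifolds (see~\cite[App.~A.3]{Kr}). On general K\"ahler
manifolds~\cite{CLL} and on prequantizable polarized manifolds~\cite{WY}, there
are solutions polynomial in $\hbar$, but they remain infinite series in $\Phi$.
An exact connection on the contact seven-sphere, for discrete values of $\hbar$,
was constructed in~\cite{CGW}. We know of no earlier termination theorem that
does without a symmetry or a similar special structure.

Here, we prove such a theorem. We call a solution {\it terminating} if it is a
polynomial of degree at most three in $\Phi$, does not depend on $\hbar$, and
satisfies both the classical and the Weyl-ordered quantum zero-curvature
conditions together with the boundary condition. We call it {\it minimal} if
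there is one conversion variable for each phase variable, as in~\cite{BL}. All
solutions below are global, in the sense specified in Section~2.

\begin{theorem}\label{T1}
Let $M$ be a closed connected symplectic manifold of dimension $2n$ with second
Betti number $b_2$, and let $k=2b_2(n+1)^2+4n(n+1)$. Then the phase space
$M\times\R^{2k}$, with the product symplectic form, has a minimal terminating
solution with complex coefficients.

Suppose that the complex vector bundle $TM$ is stably isomorphic to a sum of
line bundles, complexified real bundles, and bundles pulled back from spheres.
Then $M\times\R^{2k}$ has a real minimal terminating solution for some $k$. This
hypothesis always holds if $\dim M\leq6$.
\end{theorem}

\begin{theorem}\label{T2}
Let $M$ be a supermanifold with closed body and $\omega$ a closed even two-form
on it, not necessarily invertible. Then $M$ itself has a real terminating
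solution whose conversion variables are finitely many globally defined
canonical pairs.
\end{theorem}

\begin{theorem}\label{T3}
If a closed two-form on a manifold has a nonzero period over some two-sphere,
then there is no global classical or quantum solution of degree at most two,
real or complex, for any number of conversion variables.
\end{theorem}

Theorem~\ref{T3} applies, for example, to $M$ and $M\times\R^{2k}$ for every
closed simply connected symplectic $M$. The price of termination in
Theorem~\ref{T1} is the flat factor $\R^{2k}$, which decouples from the
resulting star product up to equivalence.

Several ingredients of the proof are classical. The cubic Hamiltonians are the
Dyson--Maleev realization of spin~\cite{DM}, in the general form supplied by
parabolic induction~\cite{Kn}. Inducing two-forms and bundles from projective
spaces and Grassmannians goes back to~\cite{Ti,NR}, and our treatment of exact
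forms is similar to~\cite{GT}. We show that these ingredients realize, by cubic
flat connections, both the class of $\omega$ and the stable tangent bundle of an
arbitrary phase space. We then show that the surplus conversion variables can be
traded for free canonical pairs without raising the degree.

\section{Classical mechanics in the global setting}

Until the end of Section~3, $M$ is an ordinary manifold. It carries a closed
two-form $\omega$, and locally $\omega=dV$ with $V=V_AdZ^A$. The conversion
variables $\Phi=(q,p)$ take values in a symplectic vector space over $\F=\R$ or
$\C$,
\begin{equation}
\{q^a,p_b\}=\delta^a_b,\qquad \sigma=dp_a\wedge dq^a .
\end{equation}
Functions of $\Phi$ are polynomials with coefficients in $\F$. A real solution
can always be regarded as a complex one. For a vector $\varphi$ and an
infinitesimal symplectic transformation $\xi$, we set
$\ell_\varphi=\sigma(\Phi,\varphi)$ and $J_\xi=\frac12\sigma(\Phi,\xi\Phi)$.
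Then
\begin{equation}\label{lin}
\begin{aligned}
\{f,\ell_\varphi\}&=\varphi\cdot\pa_\Phi f, &\qquad
\{\ell_\varphi,\ell_{\varphi'}\}&=-\sigma(\varphi,\varphi'),\\
\{f,J_\xi\}&=(\xi\Phi)\cdot\pa_\Phi f, &\qquad
\{J_\xi,J_{\xi'}\}&=J_{[\xi,\xi']}.
\end{aligned}
\end{equation}
The constraints $T_A=P_A-\cV_A$ commute if and only if
$\pa_A\cV_B-\pa_B\cV_A+\{\cV_A,\cV_B\}=0$. With $\cV=\cV_AdZ^A$ and $d$ acting
on $Z$ only, the classical problem is therefore
\begin{equation}\label{zc}
d\cV+\tfrac12\{\cV,\cV\}=0,\qquad \cV|_{\Phi=0}=V .
\end{equation}
Adding a closed one-form to $V$ adds the same form to $\cV$, so the problem
depends only on $\omega$.

Globally, the $\Phi$ are coordinates in a local frame of a symplectic vector
bundle $E\to M$. Under a change of frame $\Phi=h(Z)\Phi'$, the potential
undergoes the gauge transformation
\begin{equation}\label{gauge}
\cV'(\Phi')=\cV(h\Phi')+J_{h^{-1}dh}(\Phi'),
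\end{equation}
which preserves~(\ref{zc}). A {\it global} solution is a family of local
solutions related by~(\ref{gauge}) and by changes of $V$. Equivalently,
$\vartheta-V$ is a well-defined one-form on the total space of $E$, where
\begin{equation}
\vartheta=\cV+\tfrac12\sigma(\Phi,d\Phi)
\end{equation}
is the kinetic term of the converted action. The two-form $\Omega=d\vartheta$,
where $d$ now acts on all variables, is then globally defined.

We define the bidifferential operator $\Delta$ by $2f\Delta g=\{f,g\}$. In
Section~4, we check that a solution of~(\ref{zc}) of degree at most three is
terminating if
\begin{equation}\label{D3}
\cV_A\,\Delta^3\,\cV_B=0 .
\end{equation}
In this section and the next, ``terminating'' refers to this condition. It
involves only the cubic part of $\cV$ and does not depend on the frame.

We write $\cV=V+\sigma(\Phi,e)+O(\Phi^2)$, where $e$ is a one-form with values
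in $E$. At $\Phi=0$, Eq.~(\ref{zc}) gives
\begin{equation}\label{ee}
\omega(X,Y)=\sigma(eX,eY).
\end{equation}
If $\omega$ is invertible, then $e$ is injective on $TM\otimes\F$, and we have
the $\sigma$-orthogonal decomposition
\begin{equation}\label{nu}
E=e(TM\otimes\F)\oplus\nu .
\end{equation}
The solution is minimal precisely when $\nu=0$. At a point of the zero section,
a tangent vector to $E$ is a pair $(X,\varphi)$, and differentiating
$\vartheta$ and using~(\ref{ee}), we obtain
\begin{equation}\label{Om0}
\Omega\big((X,\varphi),(Y,\varphi')\big)=\sigma(eX+\varphi,\,eY+\varphi').
\end{equation}

We need two operations on terminating solutions. The first is the {\it sum}. If
$\cV_1$ and $\cV_2$ are terminating solutions for $(\omega_1,E_1)$ and
$(\omega_2,E_2)$, then $\cV_1+\cV_2$ is a terminating solution for
$(\omega_1+\omega_2,E_1\oplus E_2)$, because the two terms depend on different
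conversion variables. In particular, we can always add idle canonical pairs on
which $\cV$ does not depend.

The second is the {\it shift}. Let $s=(z,\varphi)$ be a smooth map from a
manifold $\widetilde M$ to the total space of $E$. Here $z$ maps $\widetilde M$
to $M$, and $\varphi$ is a section of $z^*E$. We set
\begin{equation}\label{shift}
\cV^s=\widetilde\cV+\ell_{d\varphi}+\tfrac12\sigma(\varphi,d\varphi),\qquad
\widetilde\cV(\Phi)=(z^*\cV)(\Phi+\varphi).
\end{equation}
We assert that {\it $\cV^s$ is a terminating solution on $\widetilde M$ for the
form $s^*\Omega$ and the bundle $z^*E$}. Indeed, by~(\ref{lin}), the derivatives
of $\varphi$ in $d\widetilde\cV$ contribute
\[
\{\widetilde\cV_B,\ell_{\pa_A\varphi}\}-\{\widetilde\cV_A,\ell_{\pa_B\varphi}\}
\]
to the $AB$ component of the curvature. This cancels the brackets between the
first two terms of~(\ref{shift}). The bracket
$\{\ell_{\pa_A\varphi},\ell_{\pa_B\varphi}\}
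=-\sigma(\pa_A\varphi,\pa_B\varphi)$ cancels the differential of the third term.
What remains is the shifted curvature of $z^*\cV$, which is zero. The boundary
value of $\cV^s$ is $s^*\vartheta$, a potential for $s^*\Omega$. If $\tau$
denotes the map $z^*E\to E$ given by $\Phi\mapsto\Phi+\varphi$, then
\[
\cV^s+\tfrac12\sigma(\Phi,d\Phi)=\tau^*\vartheta+\tfrac12\,d\,\sigma(\Phi,\varphi),
\]
which shows that $\cV^s$ is global. Finally, the cubic part of $\cV^s$ is the
pullback of that of $\cV$, so~(\ref{D3}) persists.

The shift allows us to trade surplus conversion variables for phase variables.
Let $\sigma_0$ be the standard form on $\R^{2k}$.

\medskip\noindent
{\bf Lemma.} {\it Let $(M,\omega)$ be a closed symplectic manifold with a
terminating solution over $\F$. If $\nu$ is a trivial symplectic bundle of rank
$2k$, then $(M\times\R^{2k},\omega+\sigma_0)$ has a minimal terminating solution
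over $\F$.}

\medskip
To prove this, it suffices to find a map $s:M\times\R^{2k}\to E$ such that
\begin{equation}\label{goal}
s^*\Omega=\omega+\sigma_0 .
\end{equation}
The solution $\cV^s$ then has $\dim M+2k$ conversion variables and is minimal.
We use the Darboux--Weinstein theorem~\cite{We}. It states that if two real
closed two-forms coincide and are nondegenerate at all points of a compact
submanifold, then near this submanifold one is the pullback of the other by a
diffeomorphism that fixes the submanifold pointwise. The differential of this
diffeomorphism can be taken to be the identity along the submanifold, because
the vector field in Moser's proof vanishes there to second order.

We first construct a map $s_1:M\times B\to E$, where $B\subset\R^{2k}$ is a
small ball, such that $s_1^*\Omega$ is real and equals $\omega+\sigma_0$ at the
points of $M\times\{0\}$. For $\F=\R$, the inclusion of $\nu=M\times\R^{2k}$ has
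this property by~(\ref{Om0}).

For $\F=\C$, we write $\nu=M\times\C^{2k}$ and consider the real subbundle
\[
\mathcal S=\{\,ie(\xi)+y+iy'\ :\ \xi\in TM,\ \ y,y'\in\R^{2k}\}\subset E .
\]
We identify $\mathcal S$ with $T^*(M\times\R^{2k})$ by regarding $(\xi,y')$ as
the covector $\omega(\xi,\cdot)+\sigma_0(y',\cdot)$ at the point $(Z,y)$.
By~(\ref{Om0}), at the points of $M$, the value of $\Im\Omega$ on two tangent
vectors $(X_j,\xi_j,y_j,y_j')$, $j=1,2$, of $\mathcal S$ is
\[
\omega(\xi_1,X_2)+\omega(X_1,\xi_2)+\sigma_0(y_1',y_2)+\sigma_0(y_1,y_2').
\]
This is the canonical form of the cotangent bundle. Hence there is a
diffeomorphism near $M$, tangent to the identity along $M$, that pulls
$\Im\Omega$ back to the canonical form. Let $s_1$ be its restriction to the part
$M\times B$ of the zero section of the cotangent bundle. Then
$s_1^*\Im\Omega=0$, and~(\ref{Om0}) gives $s_1^*\Omega=\omega+\sigma_0$ at the
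points of $M\times\{0\}$.

In both cases, we now apply the Darboux--Weinstein theorem to the real forms
$s_1^*\Omega$ and $\omega+\sigma_0$. After shrinking $B$, we obtain a map
$s_2:M\times B\to E$ satisfying~(\ref{goal}). It remains to replace $B$ by
$\R^{2k}$. For each canonical pair $(x,\pi)$, we set
\[
I=\rho(\pi),\qquad \theta=\frac{x}{\rho'(\pi)},\qquad
\rho(\pi)=\frac{\epsilon}{1+\exp(-\pi)} .
\]
Then $dI\wedge d\theta=d\pi\wedge dx$. Regarding $(I,\theta)$ as polar
action--angle coordinates, we get a symplectic immersion of the plane into the
disc $I<\epsilon$. For small $\epsilon$, the product of $k$ such immersions maps
$\R^{2k}$ into $B$. Composing it with $s_2$ gives $s$, which proves the lemma.

\section{Cubic solutions}

Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a graded Lie algebra over $\F$. We take
the conversion variables $\Phi=(q,p,w)$, where $q\in\g_{-1}$, $p\in\g_{-1}^*$,
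and $w$ lies in a symplectic representation of $\g_0$. Let $\chi$ be a linear
function on $\g_0$ that vanishes on commutators. For $X\in\g$, we set
\[
X(q)=\exp(-{\rm ad}\,q)X=X-[q,X]+\tfrac12[q,[q,X]],
\]
and we let $v_X(q)$ and $\kappa_X(q)$ denote its components in $\g_{-1}$ and
$\g_0$. They have degree at most two and one in $q$, respectively. We define
\begin{equation}\label{mu}
\mu(X)=\langle p,v_X(q)\rangle+J_{\kappa_X(q)}(w)+\chi(\kappa_X(q)),
\end{equation}
and we assert that
\begin{equation}\label{hom}
\{\mu(X),\mu(Y)\}=\mu([X,Y]),\qquad \mu(X)\,\Delta^3\mu(Y)=0 .
\end{equation}

Since $\g_{-1}$ is Abelian, the derivative of $X(q)$ along $v\in\g_{-1}$ is
$\pa_vX(q)=[X(q),v]$. Therefore
\[
[X,Y](q)=\pa_{v_Y}X(q)-\pa_{v_X}Y(q)+[X(q)-v_X,\,Y(q)-v_Y].
\]
The last commutator lies in $\g_0\oplus\g_1$, and taking components, we find
\[
v_{[X,Y]}=\pa_{v_Y}v_X-\pa_{v_X}v_Y,\qquad
\kappa_{[X,Y]}=\pa_{v_Y}\kappa_X-\pa_{v_X}\kappa_Y+[\kappa_X,\kappa_Y].
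\]
Together with $\{\langle p,v\rangle,f(q)\}=-\pa_vf$ and~(\ref{lin}), these
identities give the first relation in~(\ref{hom}). The cubic monomials
in~(\ref{mu}) are of the types $pqq$ and $qww$. The operator $\Delta^3$ pairs
them only with monomials of the types $qpp$ and $pww$, which do not occur. This
proves the second relation.

Now let $K$ be a compact group whose Lie algebra is contained in $\g$, and let
$K_0$ be a closed subgroup whose Lie algebra lies in $\g_0$. In all cases below,
$K_0$ preserves the grading and $\chi$, and it acts on $w$ compatibly with
$\g_0$. Given a map $M\to K/K_0$, we choose local lifts $g(Z)\in K$ and set
\begin{equation}\label{block}
\cV=\mu(A),\qquad A=g^{-1}dg .
\end{equation}
The Maurer--Cartan equation for $A$ and relations~(\ref{hom}) give the
zero-curvature condition and~(\ref{D3}). The boundary value is $\chi(A_0)$,
where $A_0$ is the component of $A$ in $\g_0$.

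Under $g\to gh$ with $h(Z)\in K_0$, we have $A\to h^{-1}Ah+h^{-1}dh$. The map
$\mu$ is $K_0$-equivariant, and $\mu(X)=J_X(\Phi)+\chi(X)$ for $X\in\g_0$. Hence
$\cV$ changes by~(\ref{gauge}) and by the closed form $\chi(h^{-1}dh)$. Thus
(\ref{block}) is a global terminating solution for the two-form $d\chi(A_0)$,
and $E$ is the bundle associated with the action of $K_0$ on $(q,p,w)$.

Our main example is $\g=\mathfrak{gl}_N$, divided into blocks of sizes $r$ and
$N-r$, with $\g_{-1}$ the lower left block. Here
\begin{equation}
v_X=X_{21}+X_{22}q-qX_{11}-qX_{12}q,\qquad
\kappa_X=(X_{11}+X_{12}q,\ X_{22}-qX_{12}).
\end{equation}
We take $K=U(N)$ for complex matrices and $K=O(N)$ for real ones, so that
$K/K_0$ is a Grassmannian. A map to it is a subbundle $S$ of rank $r$ in the
trivial bundle of rank $N$, and $q$ takes values in $S^*\otimes S^\perp$. Every
vector bundle on $M$ arises in this way. For a complex bundle and $\dim M=2n$,
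one can take $N=r+n$~\cite{Hu}.

We write $D(U)=U\oplus U^*$ for the symplectic double of a bundle $U$, and we
let $w$ take values in $D(U)$, where
\[
U=(S^*\otimes S)\oplus(S^{\perp*})^{\oplus N}
\]
carries the natural action of $\g_0=\mathfrak{gl}_r\oplus\mathfrak{gl}_{N-r}$.
The reason for this choice is that
\begin{equation}\label{triv}
(S^*\otimes S^\perp)\oplus U\cong(S^*)^{\oplus N}\oplus(S^{\perp*})^{\oplus N}
\end{equation}
is a trivial bundle of rank $N^2$, so that $E$ is trivial.

We now list the elementary solutions that we need. As usual, we identify real
symplectic bundles with complex vector bundles by means of compatible complex
structures. For a real bundle $S$, this turns $D(S)$ into $S\otimes\C$.

\medskip\noindent
(a) {\it Periods.} We regard $\mathfrak{gl}_N(\C)$ as a real Lie algebra, take
for $S$ a complex line bundle $L$, and set $\chi=-(\lambda/2\pi)\Im X_{11}$ with
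$\lambda\in\R$. Since $A_{11}$ is a unitary connection form on $L$, the form
$d\chi(A_0)$ represents $\lambda c_1(L)$. We obtain a real solution for this
form with trivial $E$ and $2N^2$ canonical pairs.

\medskip\noindent
(b) {\it Doubles.} We take $\g=\mathfrak{gl}_N(\F)$ and $\chi=0$, and we add the
summand $S$ to $U$. For any $\F$-bundle $S$, this gives a solution over $\F$ for
the zero two-form, with $E\cong D(S)\oplus({\rm trivial})$ and $N^2+r$ pairs.

\medskip\noindent
(c) {\it Line bundles.} We proceed as in (a) with $\lambda=0$, and we add one
variable in $\C=\R^2$ on which $\g_0$ acts by multiplication by $i\Im X_{11}$.
This gives a real solution for the zero two-form with
$E\cong L\oplus({\rm trivial})$.

\medskip\noindent
(d) {\it Spheres.} We take the conformal algebra $\g=\mathfrak{so}(2j+1,1)$,
with $\g_0=\mathfrak{so}(2j)\oplus\R$, $K={\rm Spin}(2j+1)$,
$K_0={\rm Spin}(2j)$, and $\chi=0$. Let $w$ be a half-spinor on which the
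summand $\R$ acts trivially, with $\sigma$ given by the imaginary part of the
Hermitian form. The bundle $TS^{2j}$ is stably trivial, and the half-spinor
bundle generates $\widetilde K(S^{2j})=\mathbb Z$~\cite{ABS}. Every class on
$S^{2j}$ is a pullback of this generator by a self-map of the sphere, and
$\widetilde K$ vanishes for odd spheres. Hence every stable class pulled back
from a sphere is the class of $E$ for a real solution with zero two-form.

\medskip\noindent
(e) {\it Exact forms.} If $\alpha=dx^af_a$ with global functions $x^a(Z)$ and
$f_a(Z)$, then
\begin{equation}\label{linear}
\cV=dx^a(f_a+p_a)-df_a\,q^a
\end{equation}
is a real solution for $d\alpha$ with trivial $E$, by direct substitution
in~(\ref{zc}).

\medskip
We can now prove Theorem~\ref{T2} for an ordinary closed manifold. We choose
line bundles $L_1,\dots,L_{b_2}$ whose Chern classes form a basis of
$H^2(M,\R)$, and we write $[\omega]=\sum_j\lambda_jc_1(L_j)$. The two-forms of
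the corresponding solutions (a) add up to $\omega-d\alpha$ for a global one-form
$\alpha$. If the $x^a$ are the components of an embedding of $M$ in Euclidean
space, then the $dx^a$ span $T^*M$, and so $\alpha=dx^af_a$. The sum
\begin{equation}\label{total}
\cV=\sum_{j=1}^{b_2}\mu_j(g_j^{-1}dg_j)+dx^a(f_a+p_a)-df_a\,q^a
\end{equation}
is a real terminating solution for $\omega$. Its bundle $E$ is trivial, so the
conversion variables can be chosen globally. For $\dim M=2n$, we can take
$N=n+1$ and an embedding in $\R^{4n}$, which gives $2b_2(n+1)^2+4n$ pairs.

We turn to Theorem~\ref{T1}. A compatible almost complex structure splits
$TM\otimes\C$ into two Lagrangian subbundles, so that
$TM\otimes\C\cong D(T^{1,0}M)$. We add to~(\ref{total}) the complex solution (b)
with $S=T^{1,0}M$ and $N=2n$. The result is a terminating solution for $\omega$
with
\[
(TM\otimes\C)\oplus\nu\cong E\cong(TM\otimes\C)\oplus({\rm trivial}).
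\]
Counting pairs shows that $\nu$ has rank $2k$, with $k$ as in the theorem. Let
$S'$ be a complement of $T^{1,0}M$ in a trivial bundle. Adding $D(S')$ to both
sides, we see that $\nu$ is stably trivial as a complex symplectic bundle. Its
structure group reduces to the compact group $Sp(k)$. Since
$Sp(k+1)/Sp(k)=S^{4k+3}$ and $2n\leq4k+2$, the bundle $\nu$ is in fact trivial.
The lemma now gives the first part of the theorem.

Under the hypothesis of the second part, we instead add to~(\ref{total}) real
solutions (b), (c), and (d) such that $E$ becomes stably isomorphic to $TM$.
Then $\nu$ is stably trivial, and it becomes trivial after idle pairs are added.
The lemma applies with $\F=\R$.

It remains to verify this hypothesis for $\dim M\leq6$. Let
$\mathcal R\subset\widetilde K(M)$ be the set of stable classes of the sums
named in the theorem. It is a subgroup. Indeed, the classes of complexified real
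bundles form a subgroup, as do the pullbacks by a given map to a sphere, and
$L\oplus\bar L$ is a complexified real bundle for each line bundle $L$.

The class $x=[TM]-[\det TM]$ has $c_1(x)=0$ and $c_2(x)=c_2(M)$. We claim that
${\rm Sq}^2c_2(M)=0$ modulo~2. This is trivial for $\dim M<6$. For $\dim M=6$,
Wu's formula gives ${\rm Sq}^2c_2=c_1c_2$ modulo~2, and $c_1c_2[M]$ is 24 times
the Todd genus, which is an integer~\cite{AH}.

By Steenrod's extension theorem~\cite{St}, an integral class of degree four on a
complex of dimension at most six is pulled back from the generator of $H^4(S^4)$
if its ${\rm Sq}^2$ vanishes. Since $c_2$ is an isomorphism
$\widetilde K(S^4)\to H^4(S^4)$, we can subtract from $x$ a class pulled back
from $S^4$ and obtain a class $x'$ with $c_1=c_2=0$. On a complex of dimension
at most five, a stable class is determined by $c_1$ and $c_2$. Thus $x'$ is
trivial on the five-skeleton and is therefore a sum of classes pulled back from
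$S^6$. Hence $[TM]\in\mathcal R$, and Theorem~\ref{T1} is proved. In any
dimension, the hypothesis holds whenever $[TM]$ is an integer combination of
line bundles. This covers toric manifolds, complete flag manifolds, and smooth
complete intersections in projective space.

To prove Theorem~\ref{T3}, we suppose that $\cV=V+\sigma(\Phi,e)+J_\Gamma$ is a
global solution. For polynomials of degree at most two, the star commutator
divided by $i\hbar$ equals the Poisson bracket, so it suffices to
consider~(\ref{zc}). By~(\ref{gauge}), $\Gamma$ is a symplectic connection on
$E$. The terms of degree two and one in~(\ref{zc}) give
\[
d\Gamma+\Gamma\wedge\Gamma=0,\qquad de+\Gamma\wedge e=0 .
\]
We pull the solution back by a map $S^2\to M$. The flat bundle then has a global
frame in which $\Gamma=0$. In this frame $e$ is closed, and hence $e=d\varphi$
on all of $S^2$. By~(\ref{ee}), the pullback of $\omega$ equals
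$\frac12d\,\sigma(\varphi,d\varphi)$, so its integral is zero. This proves the
theorem.

Finally, let $M$ be a supermanifold with $\varepsilon(Z^A)=\varepsilon_A$. We
introduce ghosts $C^A$ of parity $\varepsilon_A+1$ and set $\cV=C^A\cV_A$ and
$d=(-1)^{\varepsilon_A}C^A\pa_A$. For $Q=C^A(P_A-\cV_A)$, we have
\[
\{Q,Q\}=2\,d\cV+\{\cV,\cV\},
\]
so the involution relations again take the form~(\ref{zc}).

A smooth supermanifold admits a projection onto its body~\cite{Ba}, and this
projection induces an isomorphism in de Rham cohomology~\cite{Ko}. Therefore
$\omega$ differs by an exact form $d\alpha$ from a sum of two-forms of type (a)
pulled back from the body. We take a finite atlas and a partition of unity, and
multiply the local coordinates by cutoff functions. This gives a finite sum
$\alpha=dx^af_a$ with global functions of parities
$\varepsilon(f_a)=\varepsilon(x^a)$.

We assign the same parity to $q^a$ and $p_a$. For a single term of parity
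$\varepsilon$ in~(\ref{linear}), we have $\{p,q\}=-(-1)^\varepsilon$ and
\[
d\cV=(-1)^{\varepsilon+1}dx\,df,\qquad
\tfrac12\{\cV,\cV\}=-\{dx\,p,\,df\,q\}=(-1)^{\varepsilon}dx\,df .
\]
Thus~(\ref{linear}) remains a solution. Formula~(\ref{total}), with the $g_j$
pulled back from the body, then proves Theorem~\ref{T2} in general.

\section{Quantum description}

We represent operators by their Weyl symbols, with the product
$\star=\exp(i\hbar\Delta)$. The quantum zero-curvature condition is
\begin{equation}\label{qzc}
d\cV+\frac1{2i\hbar}[\cV,\cV]_\star=0,\qquad \cV|_{\Phi=0}=V .
\end{equation}
For polynomials of degree at most three, we have exactly
\begin{equation}
(i\hbar)^{-1}[f,g]_\star=\frac2\hbar\,f\sin(\hbar\Delta)\,g
=\{f,g\}-\frac{\hbar^2}{3}\,f\Delta^3g .
\end{equation}
Hence every solution constructed above satisfies~(\ref{qzc}) with no
corrections. Transformation law~(\ref{gauge}) is also unchanged, because $\star$
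is invariant under linear symplectic maps and $J_\xi$ is quadratic. This
justifies the terminology of Sections~2 and~3.

The relations $[T_A,T_B]=0$ are thus identities between differential operators
whose coefficients are polynomial in the conversion coordinates. They hold for
every numerical value of $\hbar$, and so does the nilpotency of the BRST--BFV
charge. For a real bosonic solution, the operators $\widehat\cV_A$ are symmetric
on the Schwartz space.

For the minimal solution of Theorem~\ref{T1}, the form $e$ identifies $E$ with
the tangent bundle of $M\times\R^{2k}$, complexified if $\F=\C$. The operator
$d+(i\hbar)^{-1}[\cV,\cdot\,]_\star$ is then an Abelian connection in Fedosov's
sense. Its flat sections define a star product, and by~(\ref{qzc}) its Weyl
curvature is given by the form $\omega+\sigma_0$ with no corrections in $\hbar$.
Abelian connections with the same Weyl curvature have isomorphic algebras of
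flat sections~\cite[Sec.~5.5]{Fed}. This star product is therefore equivalent to
the tensor product of Fedosov's product on $M$ and the Moyal product on
$\R^{2k}$. In this sense, the added pairs decouple.

We now return to the linear equation of~\cite{BL}. In a star-shaped chart, each
of our solutions satisfies it with the cubic function
$F=Z^A\cV_A(tZ,\Phi)$, and for this $F$ the boundary condition holds. The
ordered exponential of $F$ is the propagator of the equation
\begin{equation}\label{transport}
d\psi=\frac i\hbar\,\widehat\cV\psi
\end{equation}
along a ray. For solution~(\ref{total}) on an ordinary manifold, we can evaluate
this propagator along any path without a path integral. It is a tensor product
over the summands, so we treat them separately. For summand~(\ref{linear}),
substitution shows that~(\ref{transport}) is solved by
\begin{equation}
\psi(Z,q)=\exp\Big\{-\frac i\hbar f_a(Z)q^a\Big\}\,\Psi\big(q+x(Z)\big)
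\end{equation}
with an arbitrary $\Psi$.

For a summand of type (a), wave functions depend on $\zeta=(q,u)$, where $u$
lies in the fibre of $U$. For $\gamma\in U(N)$, we factorize
\[
\gamma\begin{pmatrix}1&0\\ q&1\end{pmatrix}
=\begin{pmatrix}1&0\\ q'&1\end{pmatrix}
\begin{pmatrix}k_1&\gamma_{12}\\ 0&k_2\end{pmatrix},\qquad
k_1=\gamma_{11}+\gamma_{12}q,\qquad q'=\frac{\gamma_{21}+\gamma_{22}q}{k_1},
\]
and we set $\gamma\zeta=(q',(k_1,k_2)u)$. By uniqueness of the factorization,
this is a group action outside the null set $k_1=0$, and $k_1$ is a
multiplicative cocycle. Suppose that the Bohr--Sommerfeld condition
$m=\lambda/2\pi\hbar\in\mathbb Z$ holds. Then the operators
\begin{equation}
(\mathcal U_\gamma\psi)(\zeta)=\Big(\frac{k_1}{|k_1|}\Big)^{-m}
\Big|\det\frac{\pa(\gamma\zeta)}{\pa\zeta}\Big|^{1/2}\psi(\gamma\zeta)
\end{equation}
are unitary, the determinant being the real Jacobian, and
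$\mathcal U_{\gamma\gamma'}=\mathcal U_{\gamma'}\mathcal U_\gamma$.

The generator of the action on $\zeta$ is the vector field $(v_X,\kappa_Xu)$.
The Weyl quantization of a symbol linear in the momenta is $-i\hbar$ times the
Lie derivative on half-densities. For smooth $\psi$ and away from the singular
set, it follows that
\[
\pa_t\,\mathcal U_{\gamma\exp tX}\,\psi\big|_{t=0}
=\frac i\hbar\,\widehat{\mu(X)}\,\mathcal U_\gamma\psi .
\]
Hence $\mathcal U_{g(Z)}\Psi$ solves~(\ref{transport}), and the ordered
exponential is realized by the unitary operator
\begin{equation}
T\exp\Big\{\frac i\hbar\int_{Z_0}^{Z}\widehat\cV\Big\}
=\mathcal U_{g(Z_0)^{-1}g(Z)} ,
\end{equation}
where $g$ is a lift along the path. If $\omega/2\pi\hbar$ has integer periods,
then a single summand (a) with $m=1$ suffices in~(\ref{total}).

\section{Instead of a conclusion}

We have not tried to minimize $k$. We do not know which closed phase spaces
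admit a minimal polynomial solution with $k=0$, or whether the solution in
Theorem~\ref{T1} can always be made real in dimension eight and higher. We
proved that theorem only for bosonic phase spaces.

The solution in Theorem~\ref{T2} is in general not minimal. Its surplus
variables carry degrees of freedom of their own, and we separated them off as a
free factor only under the hypothesis of the lemma in Section~2.

Finally, termination concerns the constraints. The extension of a general smooth
Hamiltonian is still a formal series, obtained from the usual linear
recursion~\cite{BT,BL}, although the potential entering that recursion now has
only four homogeneous terms.

\begin{thebibliography}{99}

\bibitem{Ber} F.~A.~Berezin, {\it General concept of quantization}, Commun.
Math. Phys. {\bf 40} (1975) 153.

\bibitem{BF} I.~A.~Batalin and E.~S.~Fradkin, {\it Operator quantization of
dynamical systems with curved phase space}, Nucl. Phys. {\bf B326} (1989) 701.

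\bibitem{BT} I.~A.~Batalin and I.~V.~Tyutin, {\it Existence theorem for the
effective gauge algebra in the generalized canonical formalism with Abelian
conversion of second-class constraints}, Int. J. Mod. Phys. {\bf A6} (1991)
3255.

\bibitem{FL} E.~S.~Fradkin and V.~Ya.~Linetsky, {\it BFV approach to geometric
quantization}, Nucl. Phys. {\bf B431} (1994) 569.

\bibitem{Fed} B.~V.~Fedosov, {\it Deformation quantization and index theory},
Akademie Verlag, Berlin, 1996.

\bibitem{GL} M.~A.~Grigoriev and S.~L.~Lyakhovich, {\it Fedosov deformation
quantization as a BRST theory}, Commun. Math. Phys. {\bf 218} (2001) 437.

\bibitem{BL} I.~A.~Batalin and P.~M.~Lavrov, {\it Conversion of second-class
constraints and resolving the zero curvature conditions in the geometric
quantization theory}, arXiv:1505.03601.

\bibitem{CLW} O.~Corradini, E.~Latini and A.~Waldron, {\it The quantum Darboux
theorem}, arXiv:2012.15260.

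\bibitem{BN} J.~Barcelos-Neto, {\it BFFT quantization with nonlinear
constraints}, arXiv:hep-th/9701072.

\bibitem{MS} M.~Monemzadeh and A.~Shirzad, {\it Finite order BFFT method},
arXiv:hep-th/0301207.

\bibitem{FL2} E.~S.~Fradkin and V.~Ya.~Linetsky, {\it BFV quantization on
hermitian symmetric spaces}, Nucl. Phys. {\bf B444} (1995) 577.

\bibitem{Kr} O.~Kravchenko, {\it Deformation quantization of symplectic
fibrations}, arXiv:math/9802070.

\bibitem{CLL} K.~Chan, N.~C.~Leung and Q.~Li, {\it Kapranov's $L_\infty$
structures, Fedosov's star products, and one-loop exact BV quantizations on
K\"ahler manifolds}, arXiv:2008.07057.

\bibitem{WY} D.~Wang and Y.~Yau, {\it Quantization in polarization via
transverse Poincar\'e--Birkhoff--Witt theorem}, arXiv:2512.15060.

\bibitem{CGW} S.~Chatterjee, C.~G\"ormez and A.~Waldron, {\it Seven sphere
quantization}, arXiv:2507.14363.

\bibitem{DM} F.~J.~Dyson, Phys. Rev. {\bf 102} (1956) 1217; S.~V.~Maleev, Sov.
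Phys. JETP {\bf 6} (1958) 776.

\bibitem{Kn} A.~W.~Knapp, {\it Representation theory of semisimple groups},
Princeton University Press, 1986.

\bibitem{Ti} D.~Tischler, {\it Closed 2-forms and an embedding theorem for
symplectic manifolds}, J. Diff. Geom. {\bf 12} (1977) 229.

\bibitem{NR} M.~S.~Narasimhan and S.~Ramanan, {\it Existence of universal
connections}, Amer. J. Math. {\bf 83} (1961) 563.

\bibitem{GT} M.~J.~Gotay and G.~M.~Tuynman, {\it $\R^{2n}$ is a universal
symplectic manifold for reduction}, Lett. Math. Phys. {\bf 18} (1989) 55.

\bibitem{We} A.~Weinstein, {\it Symplectic manifolds and their Lagrangian
submanifolds}, Adv. Math. {\bf 6} (1971) 329.

\bibitem{Hu} D.~Husemoller, {\it Fibre bundles}, 3rd ed., Springer, New York,
1994.

\bibitem{ABS} M.~F.~Atiyah, R.~Bott and A.~Shapiro, {\it Clifford modules},
Topology {\bf 3}, Suppl.~1 (1964) 3.

\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, {\it Riemann--Roch theorems for
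differentiable manifolds}, Bull. Amer. Math. Soc. {\bf 65} (1959) 276.

\bibitem{St} N.~E.~Steenrod, {\it Products of cocycles and extensions of
mappings}, Ann. Math. {\bf 48} (1947) 290.

\bibitem{Ba} M.~Batchelor, {\it The structure of supermanifolds}, Trans. Amer.
Math. Soc. {\bf 253} (1979) 329.

\bibitem{Ko} B.~Kostant, {\it Graded manifolds, graded Lie theory, and
prequantization}, Lect. Notes Math. {\bf 570} (1977) 177.

\end{thebibliography}

\end{document}
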